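\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{A short proof of the Lee-Huang-Yang upper bound \\ for dilute Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Lee-Huang-Yang upper bound for the ground state energy density of a dilute Bose gas. It covers all repulsive, radial potentials of finite range, hard spheres included, and gives an error of order $\rho^{5/2+1/6}$. The trial state is obtained from a quasi-free state by deleting, at random, particles that come close to each other. This creates Jastrow correlations without changing the normalization, so that the energy can be estimated with Wick's theorem.
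\end{abstract}

\section{Introduction and main result}

Let $N$ bosons move in the cube $\Lambda_L = (-L/2,L/2)^3$ and repel each other through a measurable, radial potential $V : \bR^3 \to [0,\infty]$, vanishing for $|x| > R$. We write $\fa$ for the scattering length of $V$, whose definition is recalled in Section \ref{sec:trial}. The Hamiltonian
\begin{equation}\label{eq:H}
H_L = -\sum_{i=1}^N \Delta_i + \sum_{1 \leq i<j \leq N} V(x_i-x_j)
\end{equation}
is understood as a quadratic form, with Dirichlet boundary conditions. Its infimum over normalized, permutation symmetric functions in $H^1_0(\Lambda_L^N)$ is called $E(N,L)$. We use the conventions $E(0,L) = 0$ and $0 \cdot \infty = 0$. The object of this paper is the energy density
\begin{equation}\label{eq:e}
e(\rho) = \lim_{\substack{N,L \to \infty \\ N/L^3 = \rho}} \frac{E(N,L)}{L^3} \,.
\end{equation}
For the existence of the limit see \cite{Ru}; our argument bounds the $\limsup$ in any case.

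Building on Bogoliubov's theory \cite{B}, Lee-Huang-Yang \cite{LHY} proposed the expansion
\begin{equation}\label{eq:LHY}
e(\rho) = 4\pi \fa \rho^2 \Big[ 1 + \frac{128}{15\sqrt{\pi}} (\rho \fa^3)^{1/2} + o\big( (\rho \fa^3)^{1/2} \big) \Big] \,, \qquad \rho \fa^3 \to 0 \,.
\end{equation}
The first term was justified by Dyson \cite{Dy} and Lieb-Yngvason \cite{LY}, and the lower bound in \eqref{eq:LHY} is due to Fournais-Solovej \cite{FS1,FS2}. Concerning upper bounds, the quasi-free states of \cite{GA} give the second term in the limit of weak coupling \cite{ESY}, but not for a fixed potential \cite{NRS}. Yau-Yin \cite{YY} reached \eqref{eq:LHY} for smooth potentials by adding triples of excitations. Basti-Cenatiempo-Schlein \cite{BCS} generated the triples with a cubic operator, and obtained the error $C\rho^{5/2+1/10}$ for $V \in L^3(\bR^3)$. For $V \in L^2(\bR^3)$, a unitary cubic transformation with a cutoff on the local number of particles led Brooks-Oldenburg-Saint Aubin-Schlein \cite{BOSS} to an upper bound including the third order term. A simplified proof of the second order bound along these lines is given in \cite{BOS}. Hard spheres, and then all even, repulsive potentials of finite range, were treated by Basti-Brooks-Cenatiempo-Olgiati-Schlein \cite{BBCOS1,BBCOS2}. Their trial state is the normalized product of a Jastrow factor and a quasi-free state, and its analysis rests on a-priori bounds for the local number of particles and of excitations. In \cite{BOS,BBCOS1,BBCOS2} the error is $C\rho^{5/2+\delta}$, for an unspecified $\delta > 0$.

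We present a proof that needs neither a cubic transformation nor a-priori bounds, and in which no normalization constant has to be estimated.

\begin{theorem}\label{thm:main}
Let $V : \bR^3 \to [0,\infty]$ be measurable and radial, with $V(x) = 0$ for $|x| > R$ and with scattering length $\fa$. Then, for all sufficiently small $\rho > 0$,
\begin{equation}\label{eq:main}
e(\rho) \leq 4\pi \fa \rho^2 \Big[ 1 + \frac{128}{15\sqrt{\pi}} (\rho \fa^3)^{1/2} \Big] + C \fa^3 \rho^{5/2+1/6} \,,
\end{equation}
where $C > 0$ is a universal constant.
\end{theorem}

{\it Remark:} since $1/6 > 1/10$, this contains \cite[Theorem 1.1]{BCS}. It also applies to hard cores. It does not cover the third order term of \cite{BOSS} or the non-radial potentials of \cite{BBCOS2}.

\medskip

If $\fa = 0$, then $V = 0$ almost everywhere and $e(\rho) = 0$. Otherwise we can rescale lengths, and {\it we assume from now on that $\fa = 1$}, so that $R \geq 1$. The letter $C$ and the symbol $\cO$ always refer to universal constants.

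The starting point is known. Let $f$ be the scattering solution, cut off at a distance $\ell > R$. Multiplying a wave function by the Jastrow factor $\prod_{i<j} f(x_i-x_j)$ effectively replaces $V$ by a soft potential, supported on the sphere $|x| = \ell$. For this potential, a quasi-free state misses \eqref{eq:LHY} only by about $\rho^{5/2}/\ell$. A Jastrow factor was combined with a Bogoliubov state in the Gross-Pitaevskii regime in \cite{BCOPS}. The reduction to a potential on a sphere is the one used by Fournais-Girardot-Junge-Morin-Olivieri \cite[Lemma 5.1]{FGJMO} in two dimensions. The obstacle, in a large box, is that the Jastrow factor makes the norm exponentially small in the volume.

We avoid this obstacle by reading $f^2$ as a probability. Each pair of particles is marked with probability $1 - f^2(x_i-x_j)$, and all particles in marked pairs are deleted. The result is a mixed state, whose trace is automatically one. The surviving particles carry the Jastrow factor. The complementary factors $\sqrt{1-f^2}$ depend only on deleted particles; they are never differentiated, and so they cost no kinetic energy. The density drops by about $\rho^2 \ell^2$, and making up for this loss costs an energy $\rho^3 \ell^2$ per unit volume. The two errors are equal for $\ell = \rho^{-1/6}$.

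As an operation on point configurations, this is a randomized form of Mat\'ern's hard-core thinning \cite{Ma}. We also delete particles near the boundary of the box, which is the usual localization of states in Fock space (see \cite{Le}). The new ingredient is the use of pair deletion to build a trial state, in Lemma \ref{lm:deletion}; we are not aware of an earlier use of this kind.

The proof is divided into three propositions. The first is a standard form of the equivalence of ensembles (compare \cite{Ru} and \cite[Appendix A]{BCS}). It lets us work with a random number of particles.

\begin{prop}\label{prop:ensembles}
Let $L > 0$ and let $(w_m)_{m \geq 0}$ be a probability distribution such that $\sum_m m \, w_m > \rho (L+R)^3$. Then
\[ e(\rho) \leq \frac{1}{L^3} \sum_{m \geq 0} w_m E(m,L) \,. \]
\end{prop}

To state the other two, let $\Phi = (\Phi^{(n)})_{n \geq 0}$ be a normalized vector in the bosonic Fock space $\cF(\Lambda_L) = \bigoplus_{n \geq 0} L^2_s(\Lambda_L^n)$. Its kinetic energy and its $k$-particle densities are
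\begin{align*}
\cK(\Phi) &= \sum_{n \geq 1} \sum_{i=1}^n \| \nabla_i \Phi^{(n)} \|^2 \,, \\
\varrho_k (x_1, \dots, x_k) &= \sum_{n \geq k} \frac{n!}{(n-k)!} \int_{\Lambda_L^{n-k}} |\Phi^{(n)}(x_1, \dots, x_n)|^2 \, dx_{k+1} \dots dx_n \,.
\end{align*}
We call $\Phi$ {\it admissible} if $\varrho_1, \varrho_2, \varrho_3$ are bounded and every $\Phi^{(n)}$ is smooth, $L$-periodic in each coordinate and invariant under joint translations of all particles. In this case $\varrho_1$ is a constant. With $\mu$ the uniform probability measure on the sphere $|x| = \ell$, we define the soft energy density
\begin{equation}\label{eq:soft}
\cE(\Phi) = \frac{\cK(\Phi)}{L^3} + \kappa \int \varrho_2(x,0) \, d\mu(x) \,, \qquad \kappa = \frac{4\pi}{1 - 1/\ell} \,.
\end{equation}
The second proposition is the outcome of the deletion.

\begin{prop}\label{prop:deletion}
Let $\ell > R$, $L \geq 4$ and let $\Phi \in \cF(\Lambda_L)$ be admissible. Then there is a probability distribution $(w_m)_{m \geq 0}$ with
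\begin{align}
\frac{1}{L^3} \sum_{m \geq 0} m \, w_m &\geq \varrho_1 - 4\pi \ell^2 \| \varrho_2 \|_\infty - \frac{C \varrho_1}{L} \,, \label{eq:number} \\
\frac{1}{L^3} \sum_{m \geq 0} w_m E(m,L) &\leq \cE(\Phi) + 64 \pi^2 \ell^2 \| \varrho_3 \|_\infty + \frac{C \varrho_1}{L} \,. \label{eq:energy}
\end{align}
\end{prop}

The third proposition is Bogoliubov's computation for the functional \eqref{eq:soft}, in which $V$ no longer appears.

\begin{prop}\label{prop:bog}
Let $\rho > 0$ be small enough and $\ell = \rho^{-1/6}$. For all large $L$ there is an admissible $\Phi_L \in \cF(\Lambda_L)$ with $\| \varrho_2 \|_\infty \leq 2\rho^2$ and $\| \varrho_3 \|_\infty \leq 2\rho^3$, such that
\begin{equation}\label{eq:bog}
\lim_{L \to \infty} \varrho_1 = \rho + 30 \rho^{5/3} \,, \qquad \lim_{L \to \infty} \cE(\Phi_L) \leq 4\pi \rho^2 \Big[ 1 + \frac{128}{15\sqrt{\pi}} \rho^{1/2} \Big] + C \rho^{8/3} \,.
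\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\rho$ so small that Prop.~\ref{prop:bog} applies and $\ell = \rho^{-1/6} > R$. We use Prop.~\ref{prop:deletion} with $\Phi = \Phi_L$. As $L \to \infty$, the $\liminf$ of the r.h.s.\ of \eqref{eq:number} is at least $\rho + (30 - 8\pi) \rho^{5/3} > \rho$. Hence the assumption of Prop.~\ref{prop:ensembles} holds for all large $L$, and \eqref{eq:energy} gives
\[ e(\rho) \leq \lim_{L \to \infty} \cE(\Phi_L) + 128 \pi^2 \rho^{8/3} \,. \]
Since $8/3 = 5/2 + 1/6$, the claim follows from \eqref{eq:bog}.
\end{proof}

The trial state is constructed in Section \ref{sec:trial}. In Section \ref{sec:energy} we estimate its energy and prove Prop.~\ref{prop:deletion}. Section \ref{sec:bog} contains the proof of Prop.~\ref{prop:bog}, and Appendix \ref{app:ensembles} that of Prop.~\ref{prop:ensembles}. The only results we quote are Wick's theorem and the basic properties of the two-body scattering solution.

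\section{Setting and trial state}\label{sec:trial}

We begin with the two-body problem, for which we use the following facts from \cite[Appendix C]{LSSY}. For $\ell > R$, the functional
\[ g \mapsto \int_{|x| < \ell} \Big[ |\nabla g|^2 + \frac{1}{2} V g^2 \Big] dx \]
has a unique minimizer $f$ among the $H^1$-functions on the ball with boundary value $1$. The minimizer is non-negative, radial and non-decreasing in $|x|$. There is a number $\fa \in [0,R]$, independent of $\ell$, such that the minimum equals $4\pi \fa / (1 - \fa/\ell)$ and
\begin{equation}\label{eq:f}
f(x) \geq \frac{1 - \fa/|x|}{1 - \fa/\ell} \quad \text{for } 0 < |x| \leq \ell \,, \quad \text{with equality if } |x| > R \,.
\end{equation}
This number is the scattering length; recall that we have set $\fa = 1$. We extend $f$ to $\bR^3$ by $f(x) = 1$ for $|x| > \ell$. Then $0 \leq f \leq 1$ and $1 - f \in H^1(\bR^3)$.

\begin{lemma}\label{lm:f}
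We have
\begin{equation}\label{eq:f-norms}
\| 1 - f^2 \|_1 \leq 4\pi \ell^2 \,, \qquad \| \nabla f \|_1 \leq 8\pi \ell \,.
\end{equation}
Moreover, for every real $\varphi \in H^1(\bR^3)$ with $\int V \varphi^2 < \infty$,
\begin{equation}\label{eq:scatt}
\int \Big[ \nabla f \cdot \nabla \varphi + \frac{1}{2} V f \varphi \Big] dx = \kappa \int \varphi \, d\mu \,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:f} and $f \geq 0$, we have $1 - f(x) \leq 1/|x|$. With $1 - f^2 \leq 2(1-f)$ we get the first bound. Since $f$ is non-decreasing in $r = |x|$, integration by parts gives
\[ \| \nabla f \|_1 = 4\pi \int_0^\ell f'(r) \, r^2 dr = 8\pi \int_0^\ell (1 - f(r)) \, r \, dr \leq 8\pi \ell \,. \]
If $\varphi$ is supported in $|x| < \ell$, both sides of \eqref{eq:scatt} vanish, because $f$ is a minimizer. If $\varphi$ is supported in $|x| > R$, \eqref{eq:scatt} is Green's formula on $R < |x| < \ell$, where $f$ is harmonic and $4\pi r^2 f'(r) = \kappa$. A smooth partition of unity reduces the general case to these two.
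\end{proof}

To impose Dirichlet conditions, we fix $\chi \in C_c^\infty(\Lambda_L)$ with $0 \leq \chi \leq 1$, $|\Delta \chi| \leq C$ and $\chi = 1$ at distance greater than one from the boundary. Then
\begin{equation}\label{eq:chi}
\int_{\Lambda_L} \big[ 1 - \chi^2 + |\Delta \chi| \big] dx \leq C L^2 \,.
\end{equation}

We now define the deletion. Let $\cP_n$ be the collection of all subsets of $\{1, \dots, n\}$ with one or two elements. For $(x_1, \dots, x_n) \in \Lambda_L^n$ we put
\[ q_{\{i\}} = \chi(x_i) \,, \qquad q_{\{i,j\}} = f(x_i-x_j) \,, \]
where differences are taken in $\bR^3$, not on the torus. We mark the sets $b \in \cP_n$ independently, each with probability $1 - q_b^2$. A given family $G \subset \cP_n$ is then the family of marked sets with probability $\theta_G^2$, where
\[ \theta_G = \prod_{b \in G} \sqrt{1 - q_b^2} \; \prod_{b \in \cP_n \setminus G} q_b \,, \qquad \sum_{G \subset \cP_n} \theta_G^2 = 1 \,. \]
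The survivors are the particles that belong to no marked set; their labels form the set $S(G) = \{1, \dots, n\} \setminus \bigcup_{b \in G} b$.

Given an admissible $\Phi$, we regard $\theta_G \Phi^{(n)}$ as a wave function of the survivors, with the positions of the deleted particles as parameters. Our trial state is the mixture of these wave functions, over $n$, $G$ and the parameters. It contains $m$ particles with probability
\begin{equation}\label{eq:w}
w_m = \sum_{n \geq 0} \; \sum_{G \subset \cP_n : \, |S(G)| = m} \| \theta_G \Phi^{(n)} \|^2 \,,
\end{equation}
and $\sum_m w_m = \| \Phi \|^2 = 1$. The next lemma is the key step. It controls the trial state in terms of
\[ F_i = \prod_{b \ni i} q_b = \chi(x_i) \prod_{j \neq i} f(x_i-x_j) \,, \]
the part of the Jastrow factor that involves particle $i$. All other factors drop out.

\begin{lemma}\label{lm:deletion}
For the distribution \eqref{eq:w} we have
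\begin{align}
\sum_{m \geq 0} m \, w_m &= \sum_{n \geq 1} \sum_{i=1}^n \int_{\Lambda_L^n} F_i^2 |\Phi^{(n)}|^2 \,, \label{eq:del-N} \\
\sum_{m \geq 0} w_m E(m,L) &\leq \sum_{n \geq 1} \sum_{i=1}^n \int_{\Lambda_L^n} \Big[ |\nabla_i (F_i \Phi^{(n)})|^2 + \frac{1}{2} \sum_{j \neq i} V(x_i-x_j) F_i^2 |\Phi^{(n)}|^2 \Big] \,. \label{eq:del-E}
\end{align}
\end{lemma}

\begin{proof}
Fix $n$. The condition $i \in S(G)$ means that $G$ is a subset of $\{ b \in \cP_n : i \notin b \}$. For such $G$, let $\theta_{G,i}$ be the product of those factors of $\theta_G$ for which $i \notin b$. Then
\begin{equation}\label{eq:key}
\theta_G = F_i \, \theta_{G,i} \,, \qquad \theta_{G,i} \text{ does not depend on } x_i \,, \qquad \sum_{G : \, i \in S(G)} \theta_{G,i}^2 = 1 \,.
\end{equation}
In particular $\sum_G |S(G)| \, \theta_G^2 = \sum_i F_i^2$, which proves \eqref{eq:del-N}.

Next, fix $G$, write $S = S(G)$ and freeze the variables $x_j$ with $j \notin S$. Up to a constant factor, $\theta_G \Phi^{(n)}$ equals
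\[ \Phi^{(n)} \prod_{i \in S} \chi(x_i) \prod_{i,j \in S, \, i<j} f(x_i-x_j) \prod_{i \in S, \, j \notin S} f(x_i-x_j) \,. \]
As a function of $(x_i)_{i \in S}$, this is symmetric. It belongs to $H^1_0(\Lambda_L^{|S|})$, because products of bounded $H^1$-functions are in $H^1$. We apply the variational principle for $|S|$ particles and integrate over the frozen variables. Adding the non-negative terms $V(x_i-x_j)$ with $j \notin S$ and using \eqref{eq:key}, we find
\begin{align*}
E(|S|,L) \, \| \theta_G \Phi^{(n)} \|^2 &\leq \sum_{i \in S} \int_{\Lambda_L^n} \Big[ |\nabla_i (\theta_G \Phi^{(n)})|^2 + \frac{1}{2} \sum_{j \neq i} V(x_i-x_j) \, \theta_G^2 |\Phi^{(n)}|^2 \Big] \\
&= \sum_{i \in S} \int_{\Lambda_L^n} \theta_{G,i}^2 \Big[ |\nabla_i (F_i \Phi^{(n)})|^2 + \frac{1}{2} \sum_{j \neq i} V(x_i-x_j) F_i^2 |\Phi^{(n)}|^2 \Big] \,.
\end{align*}
The last bracket does not depend on $G$. Summing over $G$, with the last identity in \eqref{eq:key}, and then over $n$, we obtain \eqref{eq:del-E}.
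\end{proof}

\section{Energy of the trial state}\label{sec:energy}

Each term on the r.h.s.\ of \eqref{eq:del-E} is the energy of one particle among fixed scatterers. We bound it with the scattering equation, by the computation behind \cite[Lemma 5.1]{FGJMO}.

\begin{lemma}\label{lm:onebody}
Given finitely many points $y_j \in \bR^3$, let $f_j = f(\cdot - y_j)$, $V_j = V(\cdot - y_j)$ and $J = \prod_j f_j$. Then, for all $u \in C_c^\infty(\bR^3)$,
\begin{multline}\label{eq:onebody}
\int \Big[ |\nabla (Ju)|^2 + \frac{1}{2} \sum_j V_j J^2 |u|^2 \Big] dx \\
\leq \int |\nabla u|^2 dx + \kappa \sum_j \int |u(y_j + z)|^2 d\mu(z) + \sum_{j \neq k} \int |\nabla f_j| |\nabla f_k| |u|^2 dx \,.
\end{multline}
\end{lemma}

\begin{proof}
Let $J_j = \prod_{k \neq j} f_k$ and $\varphi_j = J_j J |u|^2 \in H^1(\bR^3)$. Since $\nabla J = \sum_j J_j \nabla f_j$, we have
\begin{align*}
|\nabla (Ju)|^2 &= J^2 |\nabla u|^2 + \nabla J \cdot \nabla (J |u|^2) \\
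&= J^2 |\nabla u|^2 + \sum_j \nabla f_j \cdot \nabla \varphi_j - \sum_j J |u|^2 \, \nabla f_j \cdot \nabla J_j \,.
\end{align*}
Furthermore $J^2 |u|^2 = f_j \varphi_j$, and $\int V_j \varphi_j^2 \leq \| u \|_\infty^4 \int V f^2 < \infty$. By \eqref{eq:scatt}, the l.h.s.\ of \eqref{eq:onebody} is therefore equal to
\[ \int J^2 |\nabla u|^2 dx + \kappa \sum_j \int \varphi_j(y_j + z) \, d\mu(z) - \sum_j \int J |u|^2 \, \nabla f_j \cdot \nabla J_j \, dx \,. \]
We conclude with $0 \leq J \leq 1$, $\varphi_j \leq |u|^2$ and $|\nabla J_j| \leq \sum_{k \neq j} |\nabla f_k|$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:deletion}]
Let $(w_m)$ be given by \eqref{eq:w}. We insert the inequality
\[ F_i^2 \geq \chi^2(x_i) - \sum_{j \neq i} \big( 1 - f^2(x_i-x_j) \big) \]
in \eqref{eq:del-N} and obtain
\[ \sum_{m \geq 0} m \, w_m \geq \varrho_1 \int \chi^2 dx - L^3 \| 1 - f^2 \|_1 \| \varrho_2 \|_\infty \,. \]
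With \eqref{eq:f-norms} and \eqref{eq:chi}, this shows \eqref{eq:number}.

In \eqref{eq:del-E}, we apply Lemma \ref{lm:onebody} in the variable $x_i$, with $u = \chi(x_i) \Phi^{(n)}$ and with the other particles as scatterers. Integration by parts gives
\[ \int |\nabla u|^2 dx_i = \int \big[ \chi^2 |\nabla_i \Phi^{(n)}|^2 - \chi \Delta \chi \, |\Phi^{(n)}|^2 \big] dx_i \,. \]
We integrate over the other variables, sum over $i$ and $n$ and use $0 \leq \chi \leq 1$. The result is
\begin{align*}
\sum_{m \geq 0} w_m E(m,L) \leq \; & \cK(\Phi) + \varrho_1 \int |\Delta \chi| \, dx + \kappa \int_{\Lambda_L} dy \int \varrho_2(y+z,y) \, d\mu(z) \\
&+ \int_{\Lambda_L^3} |\nabla f(x-y)| |\nabla f(x-z)| \, \varrho_3(x,y,z) \, dx \, dy \, dz \,.
\end{align*}
By translation invariance, the first and the third term add up to $L^3 \cE(\Phi)$. The last term is at most $L^3 \| \nabla f \|_1^2 \| \varrho_3 \|_\infty$. Thus \eqref{eq:energy} follows from \eqref{eq:f-norms} and \eqref{eq:chi}.
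\end{proof}

\section{Bogoliubov transformation}\label{sec:bog}

Here we prove Prop.~\ref{prop:bog}. As in \cite{GA,ESY}, we take a coherent state dressed by a Bogoliubov transformation. Throughout, $\ell = \rho^{-1/6}$ and $\rho$ is small. We abbreviate $I(g) = (2\pi)^{-3} \int_{\bR^3} g(p) \, dp$.

\subsection{Coefficients}

Let
\[ s_p = \int e^{ip \cdot x} d\mu(x) = \frac{\sin(\ell |p|)}{\ell |p|} \,, \qquad t_p = \begin{cases} 8\pi \rho \, s_p / p^2 & \text{if } \rho \leq |p| \leq \rho^{-1} , \\ 0 & \text{otherwise.} \end{cases} \]
We have $|s_p| \leq 1$, and $s_p < 0$ is only possible for $|p| > \pi/\ell$. Hence $t_p \geq -8\rho \ell^2/\pi \geq -1/4$, and we can define $\nu_p = -\frac{1}{4} \log (1 + 2t_p)$ and
\begin{equation}\label{eq:coeff}
\gamma_p = \sinh^2 \nu_p = \frac{1}{2} \Big[ \frac{1+t_p}{\sqrt{1+2t_p}} - 1 \Big] \,, \qquad \alpha_p = \sinh \nu_p \cosh \nu_p = - \frac{t_p}{2\sqrt{1+2t_p}} \,.
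\end{equation}

\begin{lemma}\label{lm:coeff}
We have
\begin{align}
I(\gamma) + I(|\alpha + t/2|) &\leq C \rho^{3/2} \,, \label{eq:c1} \\
I(\gamma) + I(|\alpha|) &\leq C \rho^{7/6} |\log \rho| \,, \label{eq:c2} \\
I(st) &= 2\rho/\ell + \cO(\rho^2) \,. \label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{eq:coeff} and $t \geq -1/4$ we get $\gamma + |\alpha + t/2| \leq C \min \{ |t|, t^2 \}$. Since $|t_p| \leq 8\pi \rho/p^2$, this implies \eqref{eq:c1}. For \eqref{eq:c2} we use $\gamma + |\alpha| \leq C|t|$ and
\[ I(|t|) \leq \frac{4\rho}{\pi} \int_\rho^{1/\rho} \frac{dk}{\ell k} = \frac{8\rho}{\pi \ell} \, |\log \rho| \,. \]
Finally,
\[ I(st) = \frac{4\rho}{\pi} \int_\rho^{1/\rho} \frac{\sin^2 (\ell k)}{\ell^2 k^2} \, dk \,. \]
The same integral over $(0,\infty)$ equals $\pi/(2\ell)$, and the two omitted intervals contribute at most $\rho$ each. This proves \eqref{eq:c3}.
\end{proof}

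We choose the density of the condensate as
\begin{equation}\label{eq:rho0}
\rho_0 = \rho + 30 \rho^{5/3} - I(\gamma) = \rho + \cO(\rho^{3/2}) \,.
\end{equation}
With $a_p^*, a_p$ the creation and annihilation operators for the momentum $p \in \Lambda^* = (2\pi/L) \bZ^3$ and with $\Omega$ the vacuum, we set
\[ \Phi_L = \exp \Big[ \sqrt{\rho_0 L^3} \, (a_0^* - a_0) \Big] \exp \Big[ \frac{1}{2} \sum_{p \in \Lambda^*} \nu_p \, (a_p^* a_{-p}^* - a_p a_{-p}) \Big] \Omega \,. \]
This vector is normalized, has total momentum zero and involves only finitely many modes. Its components are therefore translation invariant trigonometric polynomials.

\subsection{Expectation of the densities}

In terms of the field $a_x = L^{-3/2} \sum_p e^{ip \cdot x} a_p$, we have $\varrho_k(x_1, \dots, x_k) = \| a_{x_1} \cdots a_{x_k} \Phi_L \|^2$. In the state $\Phi_L$, the field $b_x = a_x - \sqrt{\rho_0}$ is centered and quasi-free, with real and even two-point functions
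\[ \langle b_x^* b_y \rangle = \check{\gamma}(x-y) \,, \qquad \langle b_x b_y \rangle = \langle b_x^* b_y^* \rangle = \check{\alpha}(x-y) \,. \]
Here $\check{g}(x) = L^{-3} \sum_{p \in \Lambda^*} g_p e^{ip \cdot x}$. By Wick's theorem, $\varrho_k$ is a sum over all partitions of the $2k$ fields into singletons and pairs. Each singleton contributes a factor $\sqrt{\rho_0}$ and each pair a two-point function. In particular, $\varrho_1 = \rho_0 + \check{\gamma}(0)$ and
\begin{equation}\label{eq:wick}
\varrho_2(x,0) = \big( \rho_0 + \check{\alpha}(x) \big)^2 + 2\rho_0 \big( \check{\gamma}(0) + \check{\gamma}(x) \big) + \check{\gamma}(0)^2 + \check{\gamma}(x)^2 \,.
\end{equation}

For fixed $\rho$, the functions $\gamma$ and $\alpha$ are continuous on $\rho \leq |p| \leq \rho^{-1}$ and vanish elsewhere, so all Riemann sums converge as $L \to \infty$. Thus $\varrho_1 \to \rho_0 + I(\gamma) = \rho + 30\rho^{5/3}$. Moreover, \eqref{eq:c2} gives $\| \check{\gamma} \|_\infty + \| \check{\alpha} \|_\infty \leq C \rho^{7/6} |\log \rho|$ for large $L$. Every term in the Wick expansion of $\varrho_k$, other than $\rho_0^k$, contains one of these two functions. Therefore
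\[ \| \varrho_k \|_\infty \leq \rho_0^k + C \rho^{k + 1/6} |\log \rho| \leq 2\rho^k \,, \qquad k = 2,3 \,, \]
for small $\rho$ and large $L$. It remains to prove the energy bound in \eqref{eq:bog}.

\subsection{Expectation of the soft energy}

The kinetic energy is $\cK(\Phi_L) = \sum_{p \in \Lambda^*} p^2 \gamma_p$. Since $\gamma$ and $\alpha$ are radial, we have $\check{\gamma}(x) \to I(s\gamma)$ and $\check{\alpha}(x) \to I(s\alpha)$ for every $x$ with $|x| = \ell$. By \eqref{eq:wick} and dominated convergence, $\cE(\Phi_L)$ tends to
\begin{equation}\label{eq:Einf}
\cE_\infty = I(p^2 \gamma) + \kappa \big( \rho_0 + I(s\alpha) \big)^2 + \kappa \Big[ 2\rho_0 \big( I(\gamma) + I(s\gamma) \big) + I(\gamma)^2 + I(s\gamma)^2 \Big] \,.
\end{equation}

In the second term we write $\rho_0 + I(s\alpha) = \rho (1 - 1/\ell) + D$. By \eqref{eq:c3}, \eqref{eq:c1} and \eqref{eq:rho0},
\[ D = \rho_0 - \rho + I(s\alpha) + \rho/\ell = \rho_0 - \rho + I \big( s(\alpha + t/2) \big) + \cO(\rho^2) = \cO(\rho^{3/2}) \,. \]
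With $\kappa (1 - 1/\ell) = 4\pi$, it follows that
\begin{equation}\label{eq:term2}
\begin{split}
\kappa \big( \rho_0 + I(s\alpha) \big)^2 &= 4\pi \rho^2 (1 - 1/\ell) + 8\pi \rho D + \kappa D^2 \\
&= 4\pi \rho^2 + 4\pi \rho^2/\ell + 8\pi \rho (\rho_0 - \rho) + 8\pi \rho \, I(s\alpha) + \cO(\rho^3) \,.
\end{split}
\end{equation}
Since $\kappa = 4\pi + \cO(1/\ell)$ and $|I(s\gamma)| \leq I(\gamma) \leq C\rho^{3/2}$, the third term in \eqref{eq:Einf} equals
\begin{equation}\label{eq:term3}
8\pi \rho \, I(\gamma) + 8\pi \rho \, I(s\gamma) + \cO(\rho^{5/2}/\ell + \rho^3) \,.
\end{equation}
On the supports of $t$, $\gamma$ and $\alpha$ we have $8\pi \rho s = p^2 t$. In particular, \eqref{eq:c3} implies that $4\pi \rho^2/\ell = I(p^2 t^2/4) + \cO(\rho^3)$. We insert \eqref{eq:term2} and \eqref{eq:term3} in \eqref{eq:Einf} and use $\rho_0 + I(\gamma) - \rho = 30\rho^{5/3}$. This leads to
\[ \cE_\infty = 4\pi \rho^2 + I \Big( p^2 \big[ (1+t)\gamma + t\alpha + t^2/4 \big] \Big) + \cO(\rho^{8/3}) \,. \]
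By \eqref{eq:coeff}, the square bracket equals $h(t)/2$, with
\[ h(t) = \sqrt{1+2t} - 1 - t + t^2/2 \,. \]
The function $h$ is non-decreasing on $(-1/2,\infty)$, because $(1+2t)^{-1/2} \geq 1-t$ by convexity. Since $t_p \leq 8\pi \rho/p^2$ for all $p \neq 0$, we obtain
\[ \frac{1}{2} I \big( p^2 h(t) \big) \leq \frac{1}{2} I \big( p^2 h(8\pi \rho/p^2) \big) = \frac{(8\pi \rho)^{5/2}}{4\pi^2} \int_0^\infty \Big[ k^3 \sqrt{k^2+2} - k^4 - k^2 + \frac{1}{2} \Big] dk \,. \]
The last integrand has the primitive $\frac{1}{5} (k^2+2)^{5/2} - \frac{2}{3} (k^2+2)^{3/2} - \frac{1}{5} k^5 - \frac{1}{3} k^3 + \frac{1}{2} k$, which vanishes at infinity. The integral is thus equal to $8\sqrt{2}/15$, and
\[ \cE_\infty \leq 4\pi \rho^2 + 4\pi \cdot \frac{128}{15\sqrt{\pi}} \, \rho^{5/2} + C \rho^{8/3} \,. \]
The proof of Prop.~\ref{prop:bog} is complete. \qed

\appendix

\section{Proof of Proposition \ref{prop:ensembles}}\label{app:ensembles}

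We may assume that $\sum_m w_m E(m,L)$ is finite. Choose $M$ with $\sum_{m \leq M} m \, w_m > \rho (L+R)^3$, and let $\tilde{L} \to \infty$ with $N = \rho \tilde{L}^3 \in \bN$. The cube $\Lambda_{\tilde{L}}$ contains $K = \lfloor \tilde{L}/(L+R) \rfloor^3$ translates of $\Lambda_L$ at mutual distance at least $R$, and $K/\tilde{L}^3 \to (L+R)^{-3}$. For each $m \leq M$, we place an $m$-particle Dirichlet wave function in $\lfloor K w_m \rfloor$ of the small cubes, leaving the remaining ones empty. The total number of particles is
\[ N' = \sum_{m \leq M} m \lfloor K w_m \rfloor \,, \]
and $N' \geq N$ for large $\tilde{L}$, by the choice of $M$.

Consider the symmetrized product of these wave functions. Different assignments of the particles to the cubes give terms with disjoint supports, and particles in different cubes do not interact. The energies therefore add up, and
\[ E(N',\tilde{L}) \leq \sum_{m \leq M} \lfloor K w_m \rfloor \, E(m,L) \leq K \sum_{m \geq 0} w_m E(m,L) \,. \]
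Finally, $E(N,\tilde{L}) \leq E(N',\tilde{L})$. To see this, drop from the $N'$-particle form all terms involving the last $N'-N$ particles, which are non-negative, and apply the variational principle in the first $N$ variables. Dividing by $\tilde{L}^3$ and passing to the limit, we get
\[ e(\rho) \leq \frac{1}{(L+R)^3} \sum_{m \geq 0} w_m E(m,L) \,, \]
which implies the claim. \qed

\end{document}
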